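\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Heights of rational functions of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a rational function in $n$ variables over $\Qbar$, of degree $d_a$ in the $a$th variable. We prove that
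\[h(F(x_1,\ldots,x_n))=d_1h(x_1)+\cdots+d_nh(x_n)+o(\max_a h(x_a))\]
along every sequence of tuples of singular moduli which eventually leaves each proper special subvariety of $\C^n$. No condition is placed on the CM fields, the conductors, or the relative sizes of the discriminants. This gives the analogue for singular moduli of the gcd theorems of Bugeaud, Corvaja, Zannier, and Levin. It also shows that no rational factor can appreciably lower the height of a generic product of singular moduli. The proof uses the recently announced zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $j$ be the modular invariant on the upper half plane $\h$. Its values at imaginary quadratic points are called singular moduli. They are algebraic integers, and they classify the complex elliptic curves whose endomorphism ring is larger than $\Z$.

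Extending work of Bilu, Luca, and Pizarro-Madariaga \cite{BLP} on two factors, Fowler determined when three singular moduli have a rational product.

\begin{thm}[\cite{Fowler20}]\label{thm:fowler}
If the product of three singular moduli lies in $\Q^\times$, then the irrational factors, if there are any, are distinct and make up one Galois orbit.
\end{thm}

Bilu, Gun, and Tron \cite{BGT} treated three factors with arbitrary exponents, and Pila and Tsimerman \cite{PT} proved a finiteness theorem for multiplicative relations of any given length. Behind these results stands the Andr\'e--Oort conjecture for $\C^n$, proved by Pila \cite{Pila}. To state it, write $\Delta(x)$ for the discriminant of a singular modulus $x$. Write $N(x,y)$ for the least degree of an isogeny between elliptic curves with $j$-invariants $x$ and $y$, and put $N(x,y)=\infty$ if there is no isogeny. Call a tuple $x=(x_1,\ldots,x_n)$ of singular moduli \emph{$c$-generic} if
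\[|\Delta(x_a)|>c\quad\text{for all }a,\qquad N(x_a,x_b)>c\quad\text{for all }a\ne b.\]
The remaining tuples lie on finitely many proper special subvarieties of $\C^n$. Pila's theorem says that a non-zero polynomial has no $c$-generic zero once $c$ is large.

These theorems, like the Zilber--Pink conjecture whose proof has now been announced \cite{OpenAIZP}, exclude exact coincidences. They leave open whether a value such as $x_1x_2/x_3$ or $(x_1-x_2)/(x_3-x_4)$ can have a numerator and a denominator which largely cancel. We prove that this never happens generically. Let $h$ be the absolute logarithmic Weil height.

\begin{thm}\label{thm:main}
Let $F\in\Qbar(X_1,\ldots,X_n)$ be non-constant, and let $d_a$ be its degree as a rational function of $X_a$. For every $\varepsilon>0$ there is a constant $c$ such that, for every $c$-generic tuple $x$ of singular moduli, $F(x)$ is defined and
\[\Bigl|h(F(x))-\sum_{a=1}^n d_ah(x_a)\Bigr|\le\varepsilon\max_a h(x_a).\]
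\end{thm}

The upper bound $h(F(x))\le\sum d_ah(x_a)+O(1)$ holds at all algebraic points, so the theorem says that the trivial bound is asymptotically attained. Both conditions in the definition of genericity are needed, as one sees from $X_1X_2$ with $x_1=0$ and from $X_1/X_2$ with $x_1=x_2$. By Lemma~\ref{lem:height} below, $h(x_a)$ may be replaced by $3\log|\Delta(x_a)|$.

The difference between the two sides measures a greatest common divisor. For $\alpha,\beta$ in a number field $L$, not both zero, put
\[\log\gcd(\alpha,\beta)=\sum_v\frac{[L_v:\Q_v]}{[L:\Q]}\log^+\frac1{\max(|\alpha|_v,|\beta|_v)},\]
where $v$ runs over all places of $L$. If $\alpha,\beta$ are integral, then the finite places contribute $[L:\Q]^{-1}$ times the logarithm of the norm of the ideal $(\alpha,\beta)$.

\begin{thm}\label{thm:gcd}
Let $f,g\in\Qbar[X_1,\ldots,X_n]$ be coprime and not both constant. For every $\varepsilon>0$ there is a constant $c$ such that every $c$-generic tuple $x$ of singular moduli satisfies
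\[\log\gcd(f(x),g(x))\le\varepsilon\max_a\log|\Delta(x_a)|.\]
\end{thm}

For $S$-units in place of singular moduli, this is the theorem of Bugeaud, Corvaja, and Zannier \cite{BCZ}, as extended by Corvaja and Zannier \cite{CZ} and by Levin \cite{Levin}. Silverman \cite{Silverman05} interpreted such bounds as cases of Vojta's conjecture for blow-ups. Their proofs rest on the subspace theorem, which is unavailable here because singular moduli have unbounded degree. Campagna and Dill \cite{CD} studied a different modular analogue, in which one takes the gcd of two values of a Hilbert class polynomial.

Returning to products, we obtain a quantitative counterpart of Theorem~\ref{thm:fowler} for generic tuples of any length.

\begin{cor}\label{cor:products}
For all $n\ge1$ and $\varepsilon>0$ there is a constant $c$ with the following property. Let $x$ be a $c$-generic $n$-tuple of singular moduli, and let $\alpha\in\Qbar^\times$ satisfy $[\Q(x_a):\Q]>c\,[\Q(\alpha):\Q]$ for all $a$. Then, for all $m_1,\ldots,m_n\in\Z$,
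\[h(\alpha x_1^{m_1}\cdots x_n^{m_n})\ge\sum_{a=1}^n|m_a|h(x_a)-\varepsilon\max_a|m_a|\max_a h(x_a).\]
\end{cor}

Here $c$ depends neither on the exponents nor on $\alpha$. The case $\alpha=1$ shows that the main term cannot be improved.

The idea of the proof is to use several conjugates of $x$ at once. Frobenius elements at $k$ small split primes move $x$ by isogenies of small degree. The resulting $k$ conjugates therefore lie together on a special variety whose dimension does not grow with $k$. Each conjugate has the same gcd as $x$. Geometrically, however, the $k$ copies of the base locus of $F$ are almost independent, and together they remove only a proportion $O(1/k)$ of the degree of this variety. This leaves room for an auxiliary polynomial which vanishes to high order along all of them.

The use of small split primes to realise the Galois action by Hecke correspondences is due to Edixhoven \cite{Edixhoven}. Turning a degree estimate into a height inequality through an auxiliary section follows Habegger \cite{Habegger09,Habegger10}; see \cite{Fowler26} for recent height bounds for special points on curves. The equidistribution we need is of the kind proved by Clozel and Ullmo \cite{CU}, and the non-vanishing of the auxiliary polynomial comes from Binyamini's polynomial form of Andr\'e--Oort \cite{Binyamini}.

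One input, the zero-free half-plane of Theorem~\ref{thm:qrh}, is taken from a recent preprint \cite{OpenAIQRH}, and our results depend on it. It enters only through Lemmas~\ref{lem:height} and~\ref{lem:primes}, for which any fixed half-plane $\operatorname{Re}s>\theta$ with $\theta<1$ would do after a change of exponents. Our constants $c$ are ineffective.

The paper is arranged as follows. Section~\ref{sec:background} gathers the results that we quote and draws some consequences from them. In Section~\ref{sec:degree} we prove the geometric estimate. In Section~\ref{sec:elim} we construct the auxiliary polynomial and deduce the statements above.

\section{Background on singular moduli and heights}\label{sec:background}

\subsection{Singular moduli and isogenies}\label{subsec:cm}

A reference for this subsection is \cite[\S11]{Cox}. Let $\Phi_N$ be the $N$th modular polynomial. It is monic of degree at most $N^2$ in each variable, up to sign. For $g\in\GL_2^+(\Q)$, let $N(g)$ be the determinant of a primitive integer matrix proportional to $g$. Then $\Phi_{N(g)}(j(\tau),j(g\tau))=0$ identically. Conversely, if $N(j(\tau),y)=N$ or $\Phi_N(j(\tau),y)=0$, then $y=j(g\tau)$ for an integer matrix $g$ of determinant $N$. The function $N(x,y)$ is symmetric and Galois invariant, and $N(x,z)\le N(x,y)N(y,z)$.

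Let $x$ be a singular modulus of discriminant $\Delta$. Its degree is the class number of $\Delta$, which is at most $|\Delta|$. Let $\ell$ be a prime with $(\Delta/\ell)=1$, and let $\sigma\in\gal(\Qbar/\Q)$ be a Frobenius element at a place above $\ell$. The theory of complex multiplication gives
\begin{equation}\label{eq:frob}
\Phi_\ell(x,x^\sigma)=0.
\end{equation}

\subsection{Heights and split primes}\label{subsec:heights}

Absolute values on a number field $L$ extend the usual ones on $\Q$. We put $w_v=[L_v:\Q_v]/[L:\Q]$ and $|y|_v^+=\max(1,|y|_v)$. The height of a non-zero vector $(y_i)$ is the projective height $\sum_vw_v\log\max_i|y_i|_v$. By an \emph{adelic constant} we mean a family of real numbers $c_v\ge1$ which depend only on the place of $\Q$ below $v$ and equal $1$ for all but finitely many such places.

The stable Faltings height $h_{\mathrm{Fal}}$ of an elliptic curve $E$ over $\Qbar$ satisfies
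\begin{equation}\label{eq:silverman}
h(j(E))=12h_{\mathrm{Fal}}(E)+O\bigl(\log(2+h(j(E)))\bigr),
\end{equation}
see \cite[Proposition~2.1]{Silverman86}. It changes by at most $\frac12\log N$ under an isogeny of degree $N$. Hence
\begin{equation}\label{eq:small}
h(y)\ll\log(2N)\quad\text{if $\Phi_N(\zeta,y)=0$ for a root of unity $\zeta$.}
\end{equation}

\begin{thm}[\cite{OpenAIQRH}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with real part greater than $11/12$.
\end{thm}

By the explicit formula \cite[Chapters~19--20]{Davenport}, it follows that every non-principal character $\chi$ modulo $q$ satisfies
\begin{equation}\label{eq:psi}
\sum_{m\le X}\Lambda(m)\chi(m)\ll X^{11/12}\log^2(qX)\qquad(X\ge2).
\end{equation}

\begin{lem}\label{lem:height}
A singular modulus $x$ of discriminant $\Delta$ has $h(x)=(3+o(1))\log|\Delta|$ as $|\Delta|\to\infty$.
\end{lem}

\begin{proof}
Let $\chi$ be the primitive character of $\Q(\sqrt\Delta)$. The Chowla--Selberg formula for orders (\cite{NT}, see also \cite[\S4]{Habegger10}) shows that the Faltings height of the corresponding elliptic curve is
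\[\frac14\log|\Delta|+\frac12\frac{L'(1,\chi)}{L(1,\chi)}+O\Bigl(1+\sum_{p\mid\Delta}\frac{\log p}p\Bigr).\]
The error term is $O(\log\log|\Delta|)$. Split the series $-L'(1,\chi)/L(1,\chi)=\sum\Lambda(m)\chi(m)/m$ at $m=(\log|\Delta|)^{30}$. The first part is $O(\log\log|\Delta|)$, and the second is $O(1)$ by \eqref{eq:psi} and partial summation. Now apply \eqref{eq:silverman}.
\end{proof}

\begin{lem}\label{lem:primes}
Let $\Delta_1,\ldots,\Delta_n$ be negative discriminants, and suppose that $A=\max_a\log|\Delta_a|$ is large in terms of $n$. Then there are at least $A^{29}$ primes $\ell\in(A^{30},2A^{30}]$ with $(\Delta_a/\ell)=1$ for all $a$.
\end{lem}

\begin{proof}
Put $X=A^{30}$ and expand the product in
\[\sum_{X<m\le2X}\Lambda(m)\prod_{a=1}^n\Bigl(1+\Bigl(\frac{\Delta_a}m\Bigr)\Bigr).\]
The constant term contributes $(1+o(1))X$, and any other principal character contributes a non-negative amount. By \eqref{eq:psi}, the non-principal characters contribute $O_n(X^{59/60})$. Higher prime powers and primes dividing some $\Delta_a$ contribute $o(X)$ to the original sum. Thus there are $\gg_nX/\log X$ primes of the required kind.
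\end{proof}

\subsection{Galois orbits of tuples of singular moduli}\label{subsec:orbits}

We use the following case of a theorem of Binyamini.

\begin{thm}[{\cite[Theorem~7]{Binyamini}}]\label{thm:binyamini}
For each $r$ there is a constant $C$ with the following property. Let $V\subset\C^r$ be the zero set of a non-zero polynomial over $\Q$ whose degree and logarithmic height are at most $B$, where $B\ge2$. Then every maximal special subvariety of $V$ has degree at most $B^C$, and its constant coordinates have discriminants of absolute value at most $B^C$.
\end{thm}

\begin{lem}\label{lem:orbit}
For each $r$ there is a constant $C$ with the following property. Let $x$ be an $r$-tuple of singular moduli of height at most $H$. Suppose that all conjugates of $x$ over $\Q$ lie on a hypersurface of degree $B$. Then either $|\Delta(x_a)|\le(2B+H)^C$ for some $a$, or $N(x_a,x_b)\le(2B+H)^C$ for some $a\ne b$.
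\end{lem}

\begin{proof}
The polynomials of degree at most $B$ which vanish on the orbit form a non-zero vector space defined over $\Q$. It is cut out by at most $(B+1)^r$ linear equations, each of height at most $rBH$. Its basis in reduced echelon form is rational, and by Cramer's rule the members of this basis have height polynomial in $B$ and $H$. Apply Theorem~\ref{thm:binyamini} to one of them. A proper special subvariety containing $x$ either has a constant coordinate, or projects onto a curve $\Phi_N(X_a,X_b)=0$. In the second case its degree is at least $N$.
\end{proof}

\subsection{Hilbert functions and small solutions}\label{subsec:tools}

Let $V$ be an irreducible projective variety of dimension $r$ and degree $\delta$. For $m\ge\delta$ its Hilbert function satisfies
\begin{equation}\label{eq:hilbert}
\delta\binom{m-\delta+r+1}r\le\mathcal H_V(m)\le\delta\binom{m+r}r.
\end{equation}
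The upper bound is Chardin's \cite{Chardin}. The lower bound follows by projecting $V$ birationally onto a hypersurface of degree $\delta$ in $\PP^{r+1}$. In particular, $\mathcal H_V(m)=(1+o(1))\delta m^r/r!$ as $m/\delta\to\infty$, uniformly in $V$ for fixed $r$.

We also need the absolute form of Siegel's lemma, which David and Philippon derived from Zhang's theorem on successive minima.

\begin{lem}[{see \cite[Lemme~4.7]{DP}}]\label{lem:siegel}
A system of $s$ homogeneous linear equations over $\Qbar$ in $s'>s$ unknowns, each of height at most $B$, has a non-zero solution over $\Qbar$ of height at most
\[\frac s{s'-s}(B+\log s')+\log s'+1.\]
\end{lem}

\section{A degree bound}\label{sec:degree}

\subsection{Equidistribution}\label{subsec:equi}

Put $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$, and $\Omega=\Gamma\backslash G$. Let $\mu$ be the invariant probability measure on $\Omega$. For $g\in\GL_2^+(\Q)$ write $\bar g=g/\sqrt{\det g}$. Given $\mathbf g=(g_1,\ldots,g_s)\in\GL_2^+(\Q)^s$, the map
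\[G\to\Omega^s,\qquad u\mapsto(\Gamma\bar g_1u,\ldots,\Gamma\bar g_su)\]
factors through the quotient of $G$ by the lattice $\bigcap_a\bar g_a^{-1}\Gamma\bar g_a$. Let $\mu_{\mathbf g}$ be the image of the invariant probability measure on that quotient.

\begin{lem}\label{lem:equi}
Let $\mathbf g$ run through a sequence with $N(g_ag_b^{-1})\to\infty$ for all $a\ne b$. Then $\mu_{\mathbf g}\to\mu^s$ weakly.
\end{lem}

\begin{proof}
For $s=2$ this is the equidistribution of Hecke correspondences \cite{COU}. In general, each marginal of $\mu_{\mathbf g}$ is $\mu$, so every weak limit $\nu$ is a probability measure. Each $\mu_{\mathbf g}$ is invariant under the diagonal copy of $G$, and is ergodic for a unipotent one-parameter subgroup of it. By the theorem of Mozes and Shah \cite[Theorem~1.1]{MS}, the limit $\nu$ is supported on a single orbit of its stabiliser in $G^s$.

The Lie algebra $\mathfrak l$ of the stabiliser contains the diagonal $\mathfrak{sl}_2$. Its projection to a pair of factors is therefore either the diagonal or all of $\mathfrak{sl}_2^2$. In the first case the corresponding marginal of $\nu$ would be carried by countably many three-dimensional orbits, whereas we know that it is $\mu^2$. So $\mathfrak l$ surjects onto every pair of factors. Since $\mathfrak{sl}_2$ is simple, Goursat's lemma gives $\mathfrak l=\mathfrak{sl}_2^s$, and hence $\nu=\mu^s$.
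\end{proof}

\subsection{Admissible systems}\label{subsec:systems}

We shall work with polynomials whose coefficients vary, and a limit of coprime pairs of polynomials need not be coprime. The following substitute is stable under limits.

Fix integers $n,D\ge1$, and integers $0\le e_{ab}\le D-1$ for $1\le a,b\le n$, with $e_{aa}=0$. Let $R_1,\ldots,R_n\in\C[X_1,\ldots,X_n]$ be non-zero, with $\deg_{X_b}R_a\le e_{ab}$. Thus $R_a$ does not involve $X_a$. The \emph{admissible system} generated by $R_1,\ldots,R_n$ is the family
\[\cR=\bigl(R_aX_1^{m_1}\cdots X_n^{m_n}:\ 1\le a\le n,\ 0\le m_b\le D-e_{ab}\bigr).\]
We also write $\cR$ for the rational map from $\C^n$ to projective space which it defines. Its members have degree at most $D$ in each variable. On a line parallel to the $a$th axis where $R_a\ne0$, they span all polynomials of degree at most $D$ in $X_a$. So $\cR$ embeds such a line as a curve of degree $D$.

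\subsection{The degree of the image}\label{subsec:image}

Fix also a partition of $\{1,\ldots,n\}$ into blocks $I_1,\ldots,I_r$, and an integer $k\ge r$. Write the coordinates on $\C^{nk}$ as $X_{a,i}$, with $1\le a\le n$ and $1\le i\le k$, and put $X^{(i)}=(X_{1,i},\ldots,X_{n,i})$.

Given matrices $g_{a,i}\in\GL_2^+(\Q)$, let $Y\subset\C^{nk}$ be the image of $\h^r$ under
\begin{equation}\label{eq:Y}
X_{a,i}=j(g_{a,i}\tau_b)\qquad(a\in I_b).
\end{equation}
This is an irreducible variety of dimension $r$, and is a product of modular curves. Embed it in projective space by all monomials of degree at most $D$ in each variable, and let $\delta$ be the degree of its closure.

Let $\cR_1,\ldots,\cR_k$ be admissible systems, with $\cR_i$ generated by $R_{1,i},\ldots,R_{n,i}$. Let $\cU$ be the family of all products
\[\rho_1(X^{(1)})\cdots\rho_k(X^{(k)})\qquad(\rho_i\in\cR_i).\]
Assume that $u_0=\prod_iR_{1,i}(X^{(i)})$ does not vanish identically on $Y$. As $\cU$ contains $u_0$ and every $X_{a,i}u_0$, it maps $Y$ birationally onto its image. Let $\delta'$ be the degree of the closure of this image.

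\begin{prop}\label{prop:degree}
Let the matrices $g_{a,i}$ and the systems $\cR_i$ vary in a sequence. Suppose that $N(g_{a,i}g_{a',i'}^{-1})\to\infty$ whenever $a,a'$ lie in the same block and $(a,i)\ne(a',i')$. Then
\[\liminf\frac{\delta'}\delta\ge\frac{k(k-1)\cdots(k-r+1)}{k^r}\ge1-\frac{r^2}{2k}.\]
\end{prop}

\begin{proof}
We first express both degrees as integrals over $\Omega^{nk}$. For $\omega=\Gamma u\in\Omega$, let $y(\omega)$ and $\xi(\omega)$ be the value and the derivative of $\tau\mapsto j(u\tau)$ at $\tau=\sqrt{-1}$. Both are continuous on $\Omega$. Right translation by a rotation fixes $y$ and multiplies $\xi$ by an arbitrary complex number of modulus one. Since $j$ identifies $\Gamma\backslash\h$ with $\C$, every measurable $\phi\ge0$ satisfies
\begin{equation}\label{eq:line}
\int_\Omega\phi(y)|\xi|^2\,d\mu=c_0\int_\C\phi\,d\mathrm{Area},\qquad c_0=\frac3\pi.
\end{equation}

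Let $\alpha=\frac{\sqrt{-1}}2\sum\alpha_{aa'}\,dX_a\wedge d\overline X_{a'}$ be a smooth semipositive form on a Zariski open subset of $\C^n$. For $\omega\in\Omega^n$ put $y_a=y(\omega_a)$ and $\xi_a=\xi(\omega_a)$, and define the positive semidefinite $r\times r$ matrix
\[B_\alpha(\omega)=\Bigl(\sum_{a\in I_b}\sum_{a'\in I_{b'}}\alpha_{aa'}(y_1,\ldots,y_n)\,\xi_a\overline{\xi_{a'}}\Bigr)_{1\le b,b'\le r}.\]
Let $\mu_Y$ be the measure on $\Omega^{nk}$ which is the product, over the blocks $I_b$, of the measures attached to the tuples $(g_{a,i})_{a\in I_b,\,i\le k}$. Write a point of $\Omega^{nk}$ as $(\omega^{(1)},\ldots,\omega^{(k)})$. Pull back to $\h^r$ by \eqref{eq:Y} and compute in a frame which is orthonormal for the hyperbolic metric. This gives
\begin{equation}\label{eq:volume}
\int_Y\Bigl(\sum_{i=1}^k\alpha_i(X^{(i)})\Bigr)^r=\kappa_Y\int\det\Bigl(\sum_{i=1}^kB_{\alpha_i}(\omega^{(i)})\Bigr)\,d\mu_Y
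\end{equation}
for any such forms $\alpha_i$ defined generically on $Y$, where $\kappa_Y>0$ does not depend on the forms.

Normalise the Fubini--Study form to have mass one on a line. Its pullback under the monomial embedding is a sum of one-variable forms, one for each $X_{a,i}$, each of mass $D$. The matrix in \eqref{eq:volume} is then diagonal. Different blocks are independent under $\mu_Y$, and each single coordinate has distribution $\mu$. So \eqref{eq:line} gives
\begin{equation}\label{eq:delta}
\delta=\kappa_Yk^r\det B_0,\qquad B_0=c_0D\operatorname{diag}(|I_1|,\ldots,|I_r|).
\end{equation}
The degree $\delta'$ is given by \eqref{eq:volume} when $\alpha_i$ is the pullback of the Fubini--Study form under $\cR_i$.

Pass to a subsequence along which $\delta'/\delta$ tends to its lower limit. Rescaling the $R_{a,i}$ does not change $\delta'$, so we may suppose that the largest coefficient of each has modulus one. Along a further subsequence, each $R_{a,i}$ converges to a non-zero polynomial. The limits generate admissible systems. Let $\beta_i$ be the associated forms. Then $\alpha_i\to\beta_i$ locally uniformly outside the base locus of the $i$th limit system, and the preimage of this locus in $\Omega^n$ is a closed null set. By Lemma~\ref{lem:equi}, $\mu_Y\to\mu^{nk}$. The integrand in \eqref{eq:volume} is non-negative. Multiplying it by continuous cut-off functions with compact support outside the base loci, and letting these increase to $1$, we obtain
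\begin{equation}\label{eq:fatou}
\liminf\frac{\delta'}{\kappa_Y}\ge\int\det\Bigl(\sum_{i=1}^kB_{\beta_i}(\omega^{(i)})\Bigr)\,d\mu^{nk}.
\end{equation}

We claim that each $\beta=\beta_i$ satisfies $\int B_\beta\,d\mu^n=B_0$. By Subsection~\ref{subsec:systems}, $\beta$ has mass $D$ on almost every line parallel to a coordinate axis. Hence $\beta_{aa}|\xi_a|^2$ has integral $c_0D$, by \eqref{eq:line} and Fubini's theorem. For $a\ne a'$, the term $\beta_{aa'}\xi_a\overline{\xi_{a'}}$ is integrable by the Cauchy--Schwarz inequality. Rotating $\omega_a$ shows that its integral is zero. This proves the claim.

Finally, expand the determinant in \eqref{eq:fatou} as a sum of $k^r$ mixed discriminants, indexed by $(i_1,\ldots,i_r)$. Mixed discriminants of positive semidefinite matrices are non-negative. If $i_1,\ldots,i_r$ are distinct, then the $r$ matrices depend on independent variables, so by multilinearity the corresponding term has integral $\det B_0$. The right hand side of \eqref{eq:fatou} is thus at least $k(k-1)\cdots(k-r+1)\det B_0$. Comparison with \eqref{eq:delta} completes the proof.
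\end{proof}

\section{Eliminating large common factors}\label{sec:elim}

In this section $x$ runs through a sequence of tuples of singular moduli, whose index we suppress, and $H=\max_ah(x_a)$. Asymptotic notation refers to this sequence.

\subsection{The case of comparable heights}\label{subsec:comparable}

\begin{prop}\label{prop:main}
Fix $n$, $D$, and the $e_{ab}$. Suppose that $H\to\infty$, that $h(x_a)\gg H$ for all $a$, and that $N(x_a,x_b)\to\infty$ for $a\ne b$. Let $\cR$ be an admissible system, varying with $x$, such that $R_1(x)\ne0$. Suppose that its coefficients have height $o(H)$ and lie in a number field of degree $e^{o(H)}$. Then
\[\gamma:=D\sum_{a=1}^nh(x_a)-h(\cR(x))\le o(H).\]
\end{prop}

\begin{proof}
Suppose that $\gamma\ge\varepsilon H$ along a subsequence, for some $\varepsilon>0$. Fix integers
\[t>4nD/\varepsilon,\qquad k=n^2t^n.\]
Implied constants may depend on $t$ and $k$.

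\subsubsection*{Step 1: a special variety through $k$ conjugates}
Pass to a subsequence along which every ratio $\log N(x_a,x_{a'})/H$ converges in $[0,\infty]$. The vanishing of the limit is an equivalence relation. Let $I_1,\ldots,I_r$ be its classes. Thus $\log N(x_a,x_{a'})$ is $o(H)$ within a block and is $\gg H$ between different blocks.

In each block choose an index $a(b)\in I_b$, and a point $\tau_b\in\h$ with $j(\tau_b)=x_{a(b)}$. For $a\in I_b$ write $x_a=j(g_a\tau_b)$, where $g_a$ is an integer matrix of determinant $N(x_{a(b)},x_a)=e^{o(H)}$. These determinants have $o(H)$ prime factors in all. By Lemmas~\ref{lem:height} and~\ref{lem:primes}, we can choose distinct primes $\ell_1,\ldots,\ell_k\asymp H^{30}$ which divide none of them and satisfy $(\Delta(x_a)/\ell_i)=1$ for all $a$ and $i$.

Let $\sigma_i$ be a Frobenius element above $\ell_i$. By \eqref{eq:frob}, there are integer matrices $g_{a,i}$ with
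\[x_a^{\sigma_i}=j(g_{a,i}\tau_b),\qquad\det g_{a,i}=\ell_i\det g_a\qquad(a\in I_b).\]
Form $Y$, $\cU$, $\delta$, and $\delta'$ as in Subsection~\ref{subsec:image}, with $\cR_i=\cR^{\sigma_i}$. The point
\[z=(x^{\sigma_1},\ldots,x^{\sigma_k})\]
lies on $Y$, and $u_0(z)\ne0$.

We check the hypothesis of Proposition~\ref{prop:degree}. Let $a,a'$ lie in one block. If $i\ne i'$, then the determinant of $g_{a,i}g_{a',i'}^{-1}$ has odd valuation at $\ell_i$, so $\ell_i$ divides $N(g_{a,i}g_{a',i'}^{-1})$. If $i=i'$ and $a\ne a'$, then $N(g_{a,i}g_{a',i}^{-1})\ge N(x_a^{\sigma_i},x_{a'}^{\sigma_i})=N(x_a,x_{a'})$. In both cases the quantity tends to infinity. Therefore
\begin{equation}\label{eq:degrees}
\delta'\ge\Bigl(1-\frac1{2t^r}-o(1)\Bigr)\delta.
\end{equation}

On $Y$, each coordinate $X_{a,i}$ with $a\in I_b$ is tied to $X_{a(b),1}$ by a modular equation of level $e^{o(H)}$. These equations define a variety over $\Q$ which is finite over $\C^r$, so $Y$ is one of its components. By B\'ezout's theorem, the degree of $Y$, the number $\delta$, and the number of Galois conjugates of $Y$ are all $e^{o(H)}$. Hence $Y$ and the members of $\cU$ are defined over a number field $L$ of degree $e^{o(H)}$. Moreover, the points of $Y$ at which all the $X_{a(b),1}$ are roots of unity are Zariski dense. By \eqref{eq:small}, their coordinates have height $o(H)$, uniformly. Call them the \emph{small points} of $Y$.

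\subsubsection*{Step 2: the places which carry the gcd}
For a place $v$ of a sufficiently large number field, put
\[\|z\|_v=\prod_{a,i}|z_{a,i}|_v^+,\qquad\theta_v=\frac{\max_{u\in\cU}|u(z)|_v}{\|z\|_v^D}.\]
Heights are Galois invariant and are additive under Segre products. Thus
\begin{equation}\label{eq:sums}
\sum_vw_v\log\|z\|_v\le knH,\qquad\sum_vw_v\log\frac1{\theta_v}=k\gamma.
\end{equation}

Fix $2nk$ polynomials with integer coefficients, of degree at most one in each $X_{a,i}$, such that no $nk+1$ of the corresponding multilinear forms have a common zero in $(\PP^1)^{nk}$. A general choice has this property. By the Nullstellensatz there is an adelic constant $(c_v)$, independent of $z$, such that at each place at least half of these polynomials $E$ satisfy
\begin{equation}\label{eq:E}
|E(z)|_v\ge c_v^{-1}\|z\|_v.
\end{equation}
By averaging, we can select one of them, again denoted $E$, for which the set $\cS$ of places satisfying \eqref{eq:E} has
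\begin{equation}\label{eq:half}
\sum_{v\in\cS}w_v\log^+\frac1{\theta_v}\ge\frac{k\gamma}2.
\end{equation}
The sums in \eqref{eq:sums} and \eqref{eq:half} do not change if we enlarge the number field. Nor do they change if we replace $z$ by a conjugate over $L$, with $\theta_v$ and $\cS$ redefined accordingly.

\subsubsection*{Step 3: the auxiliary polynomial}
Let $S_m$ be the space of functions on $Y$ spanned by the monomials of degree at most $mD$ in each variable. Let $U_m\subset S_m$ be spanned by the products of $m$ members of $\cU$. Their dimensions are the Hilbert functions of the two varieties of degrees $\delta$ and $\delta'$. In particular $\delta'\le\delta$.

Take $m=\delta\lceil H\rceil$, so that $m=e^{o(H)}$ and $m/\delta\to\infty$. Put
\[s=\dim S_{tm},\qquad s'=\dim S_m+\dim U_{tm}.\]
By \eqref{eq:hilbert} and \eqref{eq:degrees},
\[s=(t^r+o(1))\frac{\delta m^r}{r!},\qquad s'-s\ge\Bigl(\frac12-o(1)\Bigr)\frac{\delta m^r}{r!}.\]
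Hence $s'>s$ eventually, $s/(s'-s)=O(1)$, and $\log s'=o(H)$.

Choose a basis of $S_m$ consisting of monomials, and a basis of $U_{tm}$ consisting of products of $tm$ members of $\cU$. We seek linear combinations $Q$ and $P$ of these respective bases such that
\begin{equation}\label{eq:identity}
Q\,E^{(t-1)mD}=P\quad\text{on }Y.
\end{equation}
Both sides lie in $S_{tm}$. Since the small points are Zariski dense, evaluation at a suitable set of $s$ of them is injective on $S_{tm}$. So \eqref{eq:identity} amounts to $s$ linear equations in the $s'$ coefficients of $Q$ and $P$.

At a small point, the coordinates and the values of $E$ and of the members of $\cU$ form a list of boundedly many numbers of height $o(H)$. The coefficients of the corresponding equation are, up to sign, monomials of degree $O(m)$ in these numbers. Each equation therefore has height $o(mH)$. Lemma~\ref{lem:siegel} provides a non-zero solution $\mathbf q\in\Qbar^{s'}$ with
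\begin{equation}\label{eq:hq}
h(\mathbf q)=o(mH).
\end{equation}
The polynomial $Q$ does not vanish identically on $Y$. Otherwise $P$ would vanish too, and $\mathbf q$ would be zero because we have used bases.

\subsubsection*{Step 4: non-vanishing}
Suppose that $Q$ vanishes at every conjugate of $z$ over $L$. These conjugates lie in $Y\cap\{Q=0\}$, which has dimension $r-1$ and degree $e^{o(H)}$. Project to the $r$ coordinates $X_{a(b),1}$. The image lies on a hypersurface of degree $e^{o(H)}$ in $\C^r$. A union of at most $[L:\Q]$ Galois conjugates of this hypersurface contains all conjugates of $(x_{a(1)},\ldots,x_{a(r)})$ over $\Q$.

By Lemma~\ref{lem:orbit}, either some $\log|\Delta(x_{a(b)})|$ is $o(H)$, or $\log N(x_{a(b)},x_{a(b')})=o(H)$ for some $b\ne b'$. The first alternative contradicts Lemma~\ref{lem:height}, because $h(x_{a(b)})\gg H$. The second contradicts the definition of the blocks. So, far enough along the sequence, we may replace $z$ by a conjugate over $L$ and assume that $Q(z)\ne0$.

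\subsubsection*{Step 5: the product formula}
Let $M_v$ be the largest $v$-adic absolute value of an entry of $\mathbf q$, multiplied by $s'$ if $v$ is archimedean. At every place,
\[|Q(z)|_v\le M_v\|z\|_v^{mD}.\]
For $v\in\cS$, the relations \eqref{eq:identity} and \eqref{eq:E} also give
\[|Q(z)|_v\le\frac{M_v\theta_v^{tm}\|z\|_v^{tmD}}{|E(z)|_v^{(t-1)mD}}\le M_v\,c_v^{tmD}\,\theta_v^{tm}\,\|z\|_v^{mD}.\]
Use the second bound when $v\in\cS$ and $\theta_v<1$, and the first bound otherwise. The product formula, together with \eqref{eq:sums}, \eqref{eq:half}, and \eqref{eq:hq}, yields
\[0\le o(mH)+mDknH-\tfrac12tmk\gamma.\]
Thus $\gamma\le2nDH/t+o(H)\le\varepsilon H/2+o(H)$. This contradicts $\gamma\ge\varepsilon H$.
\end{proof}

\subsection{The general case}\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After discarding the variables which do not occur, we may assume that every $d_a\ge1$. Write $F=f/g$ with $f,g$ coprime, so that $d_a=\max(\deg_{X_a}f,\deg_{X_a}g)$. Put $e_{aa}=0$, put $e_{ab}=2d_ad_b$ for $a\ne b$, and let $D=1+\max e_{ab}$.

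Let $R_a$ be the Sylvester resultant of $f$ and $g$ with respect to $X_a$, both being given formal degree $d_a$. It is non-zero, because $f,g$ are coprime and at least one has degree exactly $d_a$ in $X_a$. Also $\deg_{X_b}R_a\le e_{ab}$. The adjugate of the Sylvester matrix expresses both $R_a$ and $X_a^{2d_a-1}R_a$ in the form $Af+Bg$, where $A,B$ have degree at most $d_a-1$ in $X_a$ and at most $(2d_a-1)d_b$ in $X_b$ for $b\ne a$. Hence there is an adelic constant such that every algebraic point $x$ satisfies
\begin{equation}\label{eq:resultant}
\frac{|R_a(x)|_v}{\prod_b(|x_b|_v^+)^{e_{ab}}}\le c_v\,\frac{\max(|f(x)|_v,|g(x)|_v)}{\prod_b(|x_b|_v^+)^{d_b}}.
\end{equation}

If the theorem is false, then there is a sequence of counterexamples $x$ which are $c$-generic with $c\to\infty$. By Lemma~\ref{lem:height}, $H\to\infty$. By Pila's theorem, $fgR_1\cdots R_n$ is eventually non-zero at $x$. As the upper bound is trivial, it is enough to show that
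\begin{equation}\label{eq:goal}
h(F(x))\ge\sum_ad_ah(x_a)-o(H)
\end{equation}
along a subsequence.

After passing to a subsequence and renumbering, there is an $n'\ge1$ such that $h(x_a)\gg H$ for $a\le n'$ and $h(x_a)=o(H)$ for $a>n'$. Put $x'=(x_1,\ldots,x_{n'})$. In $R_1,\ldots,R_{n'}$, substitute $X_b=x_b$ for all $b>n'$. The resulting polynomials do not vanish at $x'$, and they generate an admissible system $\cR$ in $n'$ variables. Its coefficients have height $o(H)$. By Lemma~\ref{lem:height}, they lie in a field of degree $\ll\prod_{b>n'}|\Delta(x_b)|=e^{o(H)}$. From \eqref{eq:resultant} we obtain
\[\frac{\max_{\rho\in\cR}|\rho(x')|_v}{\prod_{b\le n'}(|x_b|_v^+)^D}\le c_v\prod_{b>n'}(|x_b|_v^+)^D\cdot\frac{\max(|f(x)|_v,|g(x)|_v)}{\prod_{b\le n}(|x_b|_v^+)^{d_b}}.\]
Take logarithms and sum over $v$. This gives
\[h(\cR(x'))-D\sum_{b\le n'}h(x_b)\le h(F(x))-\sum_{b\le n}d_bh(x_b)+o(H).\]
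By Proposition~\ref{prop:main}, the left hand side is at least $-o(H)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Greatest common divisors and products}\label{subsec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Let $F=f/g$, and let $d_a$ be its partial degrees. There is an adelic constant such that
\[\lambda_v=\log\frac{c_v\prod_a(|x_a|_v^+)^{d_a}}{\max(|f(x)|_v,|g(x)|_v)}\]
is non-negative wherever $F$ is defined. The numerator is at least $1$, so $\lambda_v$ is at least $\log^+(1/\max(|f(x)|_v,|g(x)|_v))$. Summing over $v$ gives
\[\log\gcd(f(x),g(x))\le\sum_ad_ah(x_a)-h(F(x))+O(1).\]
Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Let $y$ be a $2n$-tuple of non-zero singular moduli, and put $H=\max_ah(y_a)$. The function $m\mapsto h(y_1^{m_1}\cdots y_{2n}^{m_{2n}})$ extends to a seminorm on $\Q^{2n}$. Both it and $m\mapsto\sum|m_a|h(y_a)$ are $2nH$-Lipschitz for the maximum norm. Choose a sufficiently fine finite net of rational points on the boundary of $[-1,1]^{2n}$, clear denominators, and apply Theorem~\ref{thm:main} to the resulting finitely many monomials. By homogeneity, we obtain a constant $c_1\ge3$ such that
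\begin{equation}\label{eq:monomials}
h(y_1^{m_1}\cdots y_{2n}^{m_{2n}})\ge\sum_a|m_a|h(y_a)-2\varepsilon H\max_a|m_a|
\end{equation}
for all $c_1$-generic $y$ and all $m\in\Z^{2n}$.

Take $c=n^2c_1^3$, and let $x$ and $\alpha$ be as in the statement. For each $a$, at most $c_1^3$ numbers $y'$ satisfy $N(x_a,y')\le c_1$. Each $x_b$ has more than $c$ conjugates over $\Q(\alpha)$. So, for a random $\sigma\in\gal(\Qbar/\Q(\alpha))$, the probability that $N(x_a,x_b^\sigma)\le c_1$ for some $a,b$ is less than $1$. We may therefore choose $\sigma$ such that $y=(x,x^\sigma)$ is $c_1$-generic.

Put $\beta=\alpha x_1^{m_1}\cdots x_n^{m_n}$. Since $\sigma$ fixes $\alpha$, the quotient $\beta/\beta^\sigma$ is a monomial in $y$. By \eqref{eq:monomials},
\[2h(\beta)\ge h(\beta/\beta^\sigma)\ge2\sum_{a=1}^n|m_a|h(x_a)-2\varepsilon H\max_a|m_a|,\]
which is the required inequality.
\end{proof}

\end{document}
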